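\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage[left=2.2cm,right=2.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\def\R{\mathbb{R}}
\def\Sym{\mathbb{S}}
\def\M{\mathbb{M}}
\def\B{\mathcal{B}}
\def\n{\bm{n}}
\def\uu{\bm{u}}
\def\ee{\bm{e}}
\def\bg{\bm{g}}
\def\d{{\rm d}}
\def\vphi{\varphi}
\def\div{\mathrm{div}\,}
\def\pt{\partial_t}

\begin{document}

\title[The Cahn--Larch\'e system with degenerate mobility]{On the Cahn--Larch\'e system with degenerate mobility and inhomogeneous elasticity}
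\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Cahn--Larch\'e system, degenerate mobility, logarithmic potential, inhomogeneous elasticity, weak solutions, deep quench limit.}
\subjclass[2020]{35K65, 35K35, 35D30, 74N25}

\begin{abstract}
We consider the Cahn--Larch\'e system for a stressed binary alloy whose mobility vanishes at the pure phases and whose elastic moduli depend on the concentration. We prove that global weak solutions exist in three space dimensions, and in fact in every dimension, with no restriction on the elastic contrast. The elastic part of the chemical potential is not known to be square integrable, so the entropy estimate of Elliott and Garcke does not close. We replace it with a truncated form of a dissipation estimate of Conti, Galimberti, Gatti, Giorgini and Ricchi. For the logarithmic potential, the result holds in Lipschitz domains and allows anisotropic interfacial energies and mobility tensors. For smooth domains and isotropic interfacial energy, we obtain a second-order bound that is independent of the temperature. It justifies the deep quench limit and gives existence for the obstacle and polynomial potentials as well. In all cases the mass flux is identified almost everywhere.
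\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Phase separation in an elastically stressed binary alloy is described by the Cahn--Larch\'e system
\begin{alignat}{2}
\label{CL1}
\pt\vphi&=\div(b(\vphi)\nabla\mu) &&\text{in }\Omega\times(0,\infty),\\
\label{CL2}
\mu&=-\Delta\vphi+\Psi'(\vphi)+W_s(\vphi,\ee(\uu))\quad&&\text{in }\Omega\times(0,\infty),\\
\label{CL3}
\bm 0&=\div W_{\ee}(\vphi,\ee(\uu))&&\text{in }\Omega\times(0,\infty),
\end{alignat}
to which we add the conditions
\begin{equation}
\label{CLbc}
\partial_{\n}\vphi=b(\vphi)\partial_{\n}\mu=0,\quad W_{\ee}(\vphi,\ee(\uu))\n=\bm 0\quad\text{on }\partial\Omega\times(0,\infty),\qquad \vphi|_{t=0}=\vphi_0\quad\text{in }\Omega.
\end{equation}
The model goes back to Larch\'e and Cahn \cite{LC} and to Onuki \cite{Onuki}. The body occupies a bounded domain $\Omega\subset\R^d$. The unknowns are the concentration difference $\vphi\in[-1,1]$, the chemical potential $\mu$ and the displacement $\uu$, whose strain is $\ee(\uu)=\frac12(\nabla\uu+\nabla\uu^T)$. Subscripts denote partial derivatives of the elastic energy density $W(s,\ee)$. The evolution decreases the free energy
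$$
\int_\Omega\frac12|\nabla\vphi|^2+\Psi(\vphi)+W(\vphi,\ee(\uu))\,\d x.
$$
At temperature $\theta\ge0$, the chemical energy density is
\begin{equation}
\label{Psi}
\Psi(s)=\theta F(s)+\Psi_0(s),\qquad F(s)=\frac12\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big),\qquad s\in[-1,1].
\end{equation}
The choice $\Psi_0(s)=-\frac{\theta_0}{2}s^2$ gives the Flory--Huggins potential if $\theta>0$, and the obstacle (or deep quench) potential if $\theta=0$. The standard elastic energy and the degenerate mobility are
\begin{align}
\label{Wquad}
W(s,\ee)&=\tfrac12\,\mathbb C(s)\big(\ee-\ee^*(s)\big):\big(\ee-\ee^*(s)\big),\\
\label{mob}
b(s)&=1-s^2=1/F''(s).
\end{align}
Here $\mathbb C$ is the elasticity tensor and $\ee^*$ is the stress-free strain. The elasticity is called \emph{inhomogeneous} when $\mathbb C$ depends on $s$. A difference in stiffness between the phases changes the shape of the precipitates and the way they coarsen \cite{FPL}. The degeneracy of $b$ suppresses diffusion in the pure phases and formally leads to motion by surface diffusion \cite{CENC}.

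When the mobility is bounded away from zero, the existence theory is well developed. We refer to \cite{CMP} for homogeneous elasticity, and to Garcke \cite{G2003} and Bonetti et al.\ \cite{BCDGSS} for the inhomogeneous case. Garcke \cite{G2005} treated the logarithmic potential by proving that $\nabla\uu\in L^p(\Omega)$ for some $p>2$. Later work has added damage \cite{HK} and poroelasticity \cite{AGH}.

For degenerate mobility and no elasticity, weak solutions were constructed by Elliott and Garcke \cite{EG}. Their theory has been extended to two-phase flows \cite{ADG} and to anisotropic interfacial energies \cite{Dziwnik,GKS}; see \cite{CGR,GLNS} for recent results on singular diffusion and on reacting mixtures. The closest result to ours is due to Barrett, Garcke and N\"urnberg \cite{BGN}. They considered degenerate mobility, concentration-dependent stiffness and the obstacle potential, as a model for voids in a stressed solid. By proving convergence of a finite element scheme, they obtained existence in \emph{two} space dimensions.

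The obstruction in three dimensions is easy to describe. The energy does not control $\nabla\mu$ near the pure phases, and the method of \cite{EG} makes up for this by testing \eqref{CL1} with $F'(\vphi)$. Setting $f=\Psi_0'(\vphi)+W_s(\vphi,\ee(\uu))$, one formally finds the entropy identity
\begin{equation}
\label{entropy}
\frac{\d}{\d t}\int_\Omega F(\vphi)\,\d x+\int_\Omega|\Delta\vphi|^2+\theta F''(\vphi)|\nabla\vphi|^2\,\d x=\int_\Omega f\Delta\vphi\,\d x.
\end{equation}
For inhomogeneous elasticity, $f$ is quadratic in the strain. To absorb the right-hand side one would need $\nabla\uu\in L^4$. The energy only gives $\nabla\uu\in L^2$, and the exponent $p$ of \cite{G2005} is not known to stay away from $2$ when the elastic contrast is large (cf.\ \cite{Meyers}). We are not aware of any existence theorem for \eqref{CL1}--\eqref{mob} in three dimensions with a general tensor $\mathbb C(s)$. We prove one here, in each of the two temperature regimes.

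\medskip

\textbf{Positive temperature.} Our starting point is an idea of Conti, Galimberti, Gatti, Giorgini and Ricchi \cite{CGGGR}. In a relaxed Cahn--Hilliard model for which the entropy method fails, they bounded $\Delta\vphi$ in $L^2$ by expanding the dissipation $b(\vphi)|\nabla\mu|^2$ and integrating the cross term by parts. In our setting, write $\mu=w+\theta F'(\vphi)$ with $w=-\Delta\vphi+f$. Since $bF''=1$, their expansion becomes
\begin{equation}
\label{expansion}
b(\vphi)|\nabla\mu|^2=b(\vphi)|\nabla w|^2+\theta^2F''(\vphi)|\nabla\vphi|^2+2\theta\,\nabla w\cdot\nabla\vphi\ \ge\ 4\theta\,\nabla w\cdot\nabla\vphi .
\end{equation}
If \eqref{expansion} is integrated as it stands, the term $\int_\Omega f\Delta\vphi\,\d x$ comes back. However, unlike \eqref{entropy}, inequality \eqref{expansion} holds pointwise and contains no time derivative. We may therefore multiply it by $\beta'(w)$, for any bounded nondecreasing $\beta$, before integrating. The outcome is
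\begin{equation}
\label{key-intro}
\int_\Omega\beta(w)(w-f)\,\d x\le\frac{\norm{\beta'}_{L^\infty(\R)}}{4\theta}\int_\Omega b(\vphi)|\nabla\mu|^2\,\d x .
\end{equation}
This makes sense for $f\in L^1(\Omega)$, and it transfers uniform integrability from $f$ to $w$. The argument needs no elliptic regularity and does not use the evolution equation. For this reason it also covers Lipschitz domains, nonlinear anisotropic interfacial energies and rough mobility tensors.

A second difficulty is the identification of the flux. The formulation of \cite{EG} contains the product $w\nabla\vphi$, which we do not know to be integrable. We prove instead that $b(\vphi)\beta(w)\in H^1(\Omega)$, and that the approximations of $w$ converge strongly where $|\vphi|<1$. This determines $\nabla\mu$ almost everywhere on that set. Both the bounded test functions and the definition of a gradient through truncations are borrowed from the theory of elliptic equations with $L^1$ data \cite{BS,BBGGPV}.

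\medskip

\textbf{Zero temperature.} Estimate \eqref{key-intro} degenerates as $\theta\to0$. In a smooth domain, however, it can be combined with \cite{G2005} to give $\vphi\in W^{2,q}(\Omega)$ for some $q>1$. An inequality of Lions and Villani \cite{LV} then controls $\int_\Omega F''(\vphi)|\nabla\vphi|^2\,\d x$ by the $W^{2,q}$ norm. This allows us to estimate the cross term a second time, with constants independent of $\theta$. We can thus let $\theta\to0$ and obtain solutions of the model of \cite{BGN} in three dimensions. For the thin-film equation without forcing, bounds that rely on the dissipation alone go back to Bernis \cite{Bernis} and Gr\"un \cite{Grun}.

\section{Main results}

We work with the following generalization of \eqref{CL1}--\eqref{CL3}:
\begin{equation}
\label{GCL}
\begin{cases}
\pt\vphi=\div\big(b(\vphi)\,\M(x,\vphi,\nabla\vphi,\ee(\uu))\nabla\mu\big),\\
\mu=-\div A'(\nabla\vphi)+\Psi'(\vphi)+W_s(\vphi,\ee(\uu)),\\
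\div W_{\ee}(\vphi,\ee(\uu))=\bm 0,
\end{cases}
\end{equation}
with $A'(\nabla\vphi)\cdot\n=b(\vphi)\M\nabla\mu\cdot\n=0$ and $W_{\ee}\n=\bm0$ on $\partial\Omega$. The original system corresponds to $A(\xi)=\frac12|\xi|^2$ and $\M=\mathrm{Id}$. The free energy is
$$
E_\theta(\vphi,\uu)=\int_\Omega A(\nabla\vphi)+\theta F(\vphi)+\Psi_0(\vphi)+W(\vphi,\ee(\uu))\,\d x .
$$

\subsection*{Assumptions} Let $\Sym$ be the space of symmetric $d\times d$ matrices.

\medskip\noindent
[H1] $\Omega\subset\R^d$, $d\ge2$, is a bounded Lipschitz domain.

\medskip\noindent
[H2] $\Psi$ is given by \eqref{Psi} with $\theta\ge0$ and $\Psi_0\in C^1(\R)$, and $b(s)=(1-s^2)_+$ for $s\in\R$.

\medskip\noindent
[H3] $W\in C^1(I\times\Sym)$ for an open interval $I\supset[-1,1]$. There are $c_0,c_1>0$ such that
\begin{gather*}
\big(W_{\ee}(s,\ee_1)-W_{\ee}(s,\ee_2)\big):(\ee_1-\ee_2)\ge c_0|\ee_1-\ee_2|^2,\\
|W(s,\ee)|+|W_s(s,\ee)|+|W_{\ee}(s,\ee)|^2\le c_1(1+|\ee|^2)
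\end{gather*}
for all $s\in I$ and $\ee,\ee_1,\ee_2\in\Sym$.

\medskip\noindent
[H4] $A\in C^1(\R^d)$ and $A(0)=0$. There are $a_0,a_1>0$ such that
$$
(A'(\xi)-A'(\eta))\cdot(\xi-\eta)\ge a_0|\xi-\eta|^2,\qquad|A'(\xi)|\le a_1|\xi|,\qquad\forall\,\xi,\eta\in\R^d.
$$

\noindent
[H5] $\M:\Omega\times\R\times\R^d\times\Sym\to\Sym$ is measurable in $x$ and continuous in the other variables. Its eigenvalues lie in a fixed interval $[m_0,m_1]\subset(0,\infty)$.

\medskip

Assumption [H3] covers \eqref{Wquad} whenever $\mathbb C$ and $\ee^*$ are of class $C^1$ on $[-1,1]$ and $\mathbb C(s)$ is symmetric and positive definite on $\Sym$. A constant applied stress $\bm\sigma\in\Sym$ is included by subtracting $\bm\sigma:\ee$ from $W$.

We denote by $X$ the subspace of $H^1(\Omega;\R^d)$ that is $L^2$-orthogonal to the infinitesimal rigid motions, and we set
$$
\B=\{\beta\in C^1(\R):\ \beta\text{ and }\beta'\text{ are bounded}\}.
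$$
In the next definition, $w$ stands for $\mu-\theta F'(\vphi)$ and $\bg$ stands for $\sqrt{b(\vphi)}\,\nabla\mu$.

\begin{definition}
\label{def-weak}
Let $\theta\ge0$. A weak solution to \eqref{GCL} with initial datum $\vphi_0$ is a quadruple $(\vphi,\uu,w,\bg)$ such that
\begin{align*}
&\vphi\in L^\infty(0,\infty;H^1(\Omega))\cap C([0,\infty);L^2(\Omega)),\quad\pt\vphi\in L^2(0,\infty;(H^1(\Omega))'),\\
&|\vphi|\le1\ \text{a.e. in }\Omega\times(0,\infty),\quad\vphi(0)=\vphi_0,\\
&\uu\in C([0,\infty);X),\quad w\in L^1(\Omega\times(0,T))\ \text{for all }T>0,\\
&\bg\in L^2(\Omega\times(0,\infty);\R^d),\quad\bg=\bm0\ \text{a.e. in }\{|\vphi|=1\},
\end{align*}
and the following holds for almost every $t>0$. With $\M=\M(x,\vphi,\nabla\vphi,\ee(\uu))$,
\begin{alignat}{2}
\label{w1}
&\langle\pt\vphi,v\rangle+\int_\Omega\sqrt{b(\vphi)}\,\M\bg\cdot\nabla v\,\d x=0&&\forall\,v\in H^1(\Omega),\\
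\label{w2}
&\int_\Omega w\zeta\,\d x=\int_\Omega A'(\nabla\vphi)\cdot\nabla\zeta+\big(\Psi_0'(\vphi)+W_s(\vphi,\ee(\uu))\big)\zeta\,\d x\quad&&\forall\,\zeta\in H^1(\Omega)\cap L^\infty(\Omega),\\
\label{w3}
&\int_\Omega W_{\ee}(\vphi,\ee(\uu)):\ee(\bm v)\,\d x=0&&\forall\,\bm v\in H^1(\Omega;\R^d).
\end{alignat}
Moreover, for every $\beta\in\B$, the function $b(\vphi)\beta(w)$ belongs to $H^1(\Omega)$ and
\begin{equation}
\label{w4}
\nabla\big(b(\vphi)\beta(w)\big)=\beta(w)\nabla b(\vphi)+\beta'(w)\big(\sqrt{b(\vphi)}\,\bg-\theta\nabla\vphi\big)\quad\text{a.e. in }\Omega .
\end{equation}
\end{definition}

\begin{remark}
\label{rem-def}
Fix a time at which \eqref{w2} and \eqref{w4} hold, and set $\mu=w+\theta F'(\vphi)$ on $\{|\vphi|<1\}$.

(a) By \eqref{w2}, $\div A'(\nabla\vphi)$ belongs to $L^1(\Omega)$, so it has no singular part on the boundary of the pure phases. The second equation in \eqref{GCL} holds a.e.\ in $\{|\vphi|<1\}$.

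(b) On $\{|\vphi|<1\}$ we have $w=\tan(h/b(\vphi))$, where $h=b(\vphi)\arctan w\in H^1(\Omega)$. Hence $\mu$ is approximately differentiable a.e.\ in this set, and \eqref{w4} gives $\bg=\sqrt{b(\vphi)}\,\nabla\mu$ there. In particular, $\uu$, $w$ and $\bg$ are determined by $\vphi$, and \eqref{w1} reads
$$
\langle\pt\vphi,v\rangle+\int_{\{|\vphi|<1\}}b(\vphi)\M\nabla\mu\cdot\nabla v\,\d x=0 .
$$

(c) Take $\beta(r)=k\tanh(r/k)$ in \eqref{w4} and let $k\to\infty$. We find that $\mu\in H^1(U)$ for every open set $U\subset\Omega$ with $\norm{\vphi}_{L^\infty(U)}<1$. If $w\nabla\vphi$ is integrable, for instance if $w\in L^2(\Omega)$, we also find
$$
\int_\Omega\sqrt{b(\vphi)}\,\bg\cdot\bm\xi\,\d x=\int_\Omega-w\,\div(b(\vphi)\bm\xi)+\theta\nabla\vphi\cdot\bm\xi\,\d x
$$
for all Lipschitz fields $\bm\xi$ with $\bm\xi\cdot\n=0$ on $\partial\Omega$. This is the way the flux is identified in \cite{EG}.
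\end{remark}

\subsection*{Positive temperature}
The first theorem requires nothing beyond [H1]--[H5].

\begin{theorem}
\label{thm-pos}
Assume {\rm[H1]--[H5]} and $\theta>0$. Let $\vphi_0\in H^1(\Omega)$ satisfy $|\vphi_0|\le1$ a.e.\ in $\Omega$, and let its mean value satisfy $|\overline{\vphi_0}|<1$.
\begin{itemize}
\item[(A)] \textbf{Existence.} System \eqref{GCL} has a weak solution $(\vphi,\uu,w,\bg)$ with initial datum $\vphi_0$.
\smallskip
\item[(B)] \textbf{Energy inequality.} For $s=0$ and for almost every $s>0$, this solution satisfies
\begin{equation}
\label{EI}
E_\theta(\vphi(t),\uu(t))+\int_s^t\!\!\int_\Omega\M\bg\cdot\bg\,\d x\,\d\tau\le E_\theta(\vphi(s),\uu(s)),\qquad\forall\,t\ge s.
\end{equation}
\item[(C)] \textbf{Higher integrability.} There is $q\in(1,2]$, depending only on $\Omega$ and $W$, such that
$$
w,\ \div A'(\nabla\vphi)\in L^q_{\rm uloc}([0,\infty);L^q(\Omega)).
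$$
If $|W_s(s,\ee)|\le C(1+|\ee|)$, as for homogeneous elasticity, one can take $q=2$.
\end{itemize}
\end{theorem}

\subsection*{Zero temperature}
The second theorem concerns the limit $\theta\to0$. Since $\Psi_0$ is arbitrary, the limit problem includes the obstacle potential and the quartic double well.

\begin{theorem}
\label{thm-zero}
Assume {\rm[H1]--[H5]}, with $\partial\Omega$ of class $C^2$ and $A(\xi)=\frac12|\xi|^2$. Let $\vphi_0$ and $q$ be as in Theorem \ref{thm-pos}. For $\theta\in(0,1]$, let $(\vphi_\theta,\uu_\theta,w_\theta,\bg_\theta)$ be a solution given by that theorem.
\begin{itemize}
\item[(A)] \textbf{Uniform second-order estimate.} There is $C>0$, independent of $\theta$ and $\vphi_0$, such that
\begin{equation}
\label{W2q}
\norm{\vphi_\theta(t)}_{W^{2,q}(\Omega)}^{2q-1}\le C\big(1+\norm{\bg_\theta(t)}_{L^2(\Omega)}^2\big)\quad\text{for a.e. }t>0 .
\end{equation}
\item[(B)] \textbf{Deep quench limit.} Every sequence $\theta\to0$ has a subsequence along which, for all $T>0$,
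\begin{alignat*}{2}
\vphi_\theta&\to\vphi&&\text{strongly in }C([0,T];L^2(\Omega))\cap L^2(0,T;H^1(\Omega)),\\
\uu_\theta&\to\uu&&\text{strongly in }C([0,T];X),\\
w_\theta&\rightharpoonup w&&\text{weakly in }L^q(\Omega\times(0,T)),\\
\sqrt{b(\vphi_\theta)}\,\bg_\theta&\rightharpoonup\sqrt{b(\vphi)}\,\bg\quad&&\text{weakly in }L^2(\Omega\times(0,T);\R^d).
\end{alignat*}
The limit $(\vphi,\uu,w,\bg)$ is a weak solution to \eqref{GCL} with $\theta=0$ and initial datum $\vphi_0$. It satisfies \eqref{EI} and \eqref{W2q}.
\end{itemize}
\end{theorem}

\begin{remark}
We make no claim about uniqueness. Our proofs use that the order parameter is scalar and that $b$ has simple zeros. They do not cover multi-component alloys or the mobility $(1-s^2)^2$.
\end{remark}

\section{Mathematical setting}

\subsection{Notation and function spaces}
We write $Q_T=\Omega\times(0,T)$, and $\overline v$ for the mean value of $v$ over $\Omega$. The norm of $L^r(\Omega)$ is $\norm{\cdot}_r$, and $\langle\cdot,\cdot\rangle$ is the duality between $(H^1(\Omega))'$ and $H^1(\Omega)$. A function lies in $L^r_{\rm uloc}([0,\infty);Y)$ if its norms in $L^r(t,t+1;Y)$ are bounded for $t\ge0$. The truncation at height $k$ is $T_k(s)=\max\{-k,\min\{s,k\}\}$.

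On a set of finite measure, we say that $h_n\to h$ \emph{boundedly in measure} if $h_n\to h$ in measure and $\sup_n\norm{h_n}_{L^\infty}<\infty$. Multiplication by such a sequence preserves both strong and weak convergence in $L^2$. Also, $(h_n-h)v_n\to0$ in $L^1$ whenever $(v_n)$ is uniformly integrable.

We shall use the following density property. Let $\bm a\in L^2(\Omega;\R^d)$ and $h\in L^1(\Omega)$. If
\begin{equation}
\label{density}
\int_\Omega\bm a\cdot\nabla\zeta\,\d x=\int_\Omega h\zeta\,\d x
\end{equation}
for all polynomials $\zeta$ with rational coefficients, then \eqref{density} holds for all $\zeta\in H^1(\Omega)\cap L^\infty(\Omega)$. Indeed, it extends first to $\zeta\in C^\infty(\R^d)$. By [H1], every bounded $H^1$ function is a limit of such functions, in $H^1(\Omega)$ and boundedly in measure.

\subsection{Analytic tools}
The first lemma extracts integrability from an inequality of the form \eqref{key-intro}.

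\begin{lemma}
\label{lem-trunc}
Let $w,f\in L^1(\Omega)$ and $K\ge0$. Suppose that
\begin{equation}
\label{hyp-trunc}
\int_\Omega\beta(w)(w-f)\,\d x\le K\norm{\beta'}_{L^\infty(\R)}\quad\text{for all nondecreasing }\beta\in\B .
\end{equation}
Then $\norm{w}_1\le|\Omega|+2\norm{f}_1+2K$, and
\begin{equation}
\label{tail}
\int_{\{|w|>k\}}|w|\,\d x\le2\int_{\{|f|>\sqrt k\}}|f|\,\d x+\frac{2}{\sqrt k}\big(\norm{w}_1+K\big),\qquad\forall\,k\ge1.
\end{equation}
If $f\in L^q(\Omega)$ for some $q\in(1,2]$, then
\begin{equation}
\label{Lq}
\norm{w}_q^q\le|\Omega|+2\norm{f}_q^q+4K .
\end{equation}
\end{lemma}

\begin{proof}
Take $\beta(r)=\tanh(r/k)$. Since $\tanh1>\frac12$, we get
$$
\frac12\int_{\{|w|>k\}}|w|\,\d x\le\int_\Omega|f|\min\Big\{1,\frac{|w|}{k}\Big\}\,\d x+\frac Kk .
$$
The case $k=1$ gives the $L^1$ bound. Splitting the last integral according to whether $|f|>\sqrt k$ gives \eqref{tail}.

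Next, let $\gamma(r)=r(1+r^2)^{(q-2)/2}$ and $\beta=k\tanh(\gamma/k)$. Then $0\le\beta'\le1$ and $|\beta(r)|\le|r|^{q-1}$. Hence $|\beta(r)|^{q'}\le\beta(r)r$, where $q'=q/(q-1)$. By Young's inequality,
$$
\int_\Omega\beta(w)w\,\d x\le\frac1{q'}\int_\Omega\beta(w)w\,\d x+\frac1q\norm{f}_q^q+K .
$$
The integrals are finite because $\beta$ is bounded, so $\int_\Omega\beta(w)w\,\d x\le\norm{f}_q^q+qK$. We let $k\to\infty$ by Fatou's lemma, and use $|r|^q\le1+2\gamma(r)r$ to obtain \eqref{Lq}.
\end{proof}

The second lemma is the inequality of \cite{LV} for square roots, adapted to Neumann boundary conditions. We include its short proof.

\begin{lemma}
\label{lem-LV}
Let $\partial\Omega$ be of class $C^2$ and $q\in(1,2]$. There is $C>0$ such that
$$
\mathcal I(\vphi):=\int_{\{|\vphi|<1\}}\frac{|\nabla\vphi|^2}{b(\vphi)}\,\d x\le C\norm{D^2\vphi}_q
$$
for all $\vphi\in W^{2,q}(\Omega)$ with $|\vphi|\le1$ and $\partial_{\n}\vphi=0$ on $\partial\Omega$.
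\end{lemma}

\begin{proof}
Let $\delta>0$ and $v=1+\delta\pm\vphi$. Since $v$ is bounded, the Gagliardo--Nirenberg inequality gives $\nabla v\in L^{2q}(\Omega)$. The field $v^{1-q}|\nabla v|^{2q-2}\nabla v$ therefore belongs to $W^{1,1}(\Omega;\R^d)$, and its normal trace is zero. Integrating its divergence, we find
$$
(q-1)\int_\Omega\Big(\frac{|\nabla v|^2}{v}\Big)^q\d x\le C\int_\Omega\Big(\frac{|\nabla v|^2}{v}\Big)^{q-1}|D^2v|\,\d x .
$$
By H\"older's inequality, $\norm{|\nabla v|^2/v}_q\le C\norm{D^2\vphi}_q$. It remains to let $\delta\to0$ and to note that $2/b(s)=1/(1+s)+1/(1-s)$ for $|s|<1$.
\end{proof}

\subsection{Elliptic problems}
We first eliminate the displacement. Fix $\chi\in C^1(\R)$ with values in $I$, such that $\chi(s)=s$ for $|s|\le1$ and $\chi'(s)=0$ for $|s|\ge2$. The function
$$
V(s,\ee)=W(\chi(s),\ee)+\Psi_0(\chi(s))
$$
satisfies the inequalities in [H3] for all $s\in\R$, with a larger $c_1$. For $\vphi\in L^2(\Omega)$, Korn's inequality shows that $\bm v\mapsto\int_\Omega V(\vphi,\ee(\bm v))\,\d x$ is coercive and strictly convex on $X$. Its minimizer $\uu[\vphi]$ is the only solution in $X$ of
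\begin{equation}
\label{EL}
\int_\Omega V_{\ee}(\vphi,\ee(\uu[\vphi])):\ee(\bm v)\,\d x=0,\qquad\forall\,\bm v\in H^1(\Omega;\R^d).
\end{equation}
We set
$$
\mathcal V(\vphi)=\int_\Omega V(\vphi,\ee(\uu[\vphi]))\,\d x,\qquad f[\vphi]=V_s(\vphi,\ee(\uu[\vphi])),
$$
and, for $\vphi\in H^1(\Omega)$, $\M[\vphi]=\M(x,\vphi,\nabla\vphi,\ee(\uu[\vphi]))$. Note that $f[\vphi]=0$ where $|\vphi|\ge2$. When $|\vphi|\le1$, equation \eqref{w3} says that $\uu=\uu[\vphi]$, and \eqref{w2} becomes
\begin{equation}
\label{ell}
\int_\Omega(w-f[\vphi])\zeta\,\d x=\int_\Omega A'(\nabla\vphi)\cdot\nabla\zeta\,\d x,\qquad\forall\,\zeta\in H^1(\Omega)\cap L^\infty(\Omega).
\end{equation}

\begin{lemma}
\label{lem-el}
The maps $\uu[\cdot]$, $f[\cdot]$ and $\mathcal V$ are continuous from $L^2(\Omega)$ into $X$, $L^1(\Omega)$ and $\R$, respectively, and their ranges are bounded. For $\vphi\in L^2(\Omega)$ and $\zeta\in L^\infty(\Omega)$,
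\begin{equation}
\label{gateaux}
\mathcal V(\vphi+h\zeta)=\mathcal V(\vphi)+h\int_\Omega f[\vphi]\zeta\,\d x+o(h)\quad\text{as }h\to0 .
\end{equation}
For every $R>0$, the family $\{f[\vphi]:\norm{\vphi}_{H^1(\Omega)}\le R\}$ is uniformly integrable.
\end{lemma}

\begin{proof}
Write $\ee=\ee(\uu[\vphi])$. Testing \eqref{EL} with $\uu[\vphi]$ gives $c_0\norm{\ee}_2\le\norm{V_{\ee}(\vphi,\bm0)}_2\le C$, so the three ranges are bounded. Let $\vphi_n\to\vphi$ in $L^2(\Omega)$ and $\ee_n=\ee(\uu[\vphi_n])$. By monotonicity and \eqref{EL},
$$
c_0\norm{\ee_n-\ee}_2^2\le\int_\Omega\big(V_{\ee}(\vphi,\ee)-V_{\ee}(\vphi_n,\ee)\big):(\ee_n-\ee)\,\d x .
$$
Dominated convergence yields $\ee_n\to\ee$ in $L^2$. The continuity of $f[\cdot]$ and $\mathcal V$ then follows from Vitali's theorem.

With $\ee_h=\ee(\uu[\vphi+h\zeta])$, minimality gives
$$
\int_\Omega V(\vphi+h\zeta,\ee_h)-V(\vphi,\ee_h)\,\d x\le\mathcal V(\vphi+h\zeta)-\mathcal V(\vphi)\le\int_\Omega V(\vphi+h\zeta,\ee)-V(\vphi,\ee)\,\d x .
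$$
Since $\ee_h\to\ee$ in $L^2$, Vitali's theorem shows that both bounds equal $h\int_\Omega f[\vphi]\zeta\,\d x+o(h)$. Finally, a closed ball of $H^1(\Omega)$ is compact in $L^2(\Omega)$. Its image under $f[\cdot]$ is therefore compact in $L^1(\Omega)$, hence uniformly integrable.
\end{proof}

The next two results are not needed for parts (A) and (B) of Theorem \ref{thm-pos}. The first is Garcke's higher integrability theorem \cite{G2005}. Under [H1] and [H3], there are $p>2$ and $C>0$ such that, for every bounded measurable $\vphi$, the solution of \eqref{EL} satisfies
$$
\norm{\nabla\uu[\vphi]}_p\le C\big(1+\norm{\nabla\uu[\vphi]}_2+\norm{\vphi}_p\big).
$$
Since $\uu[\vphi]=\uu[T_2(\vphi)]$, we deduce that
\begin{equation}
\label{fq}
\sup_{\vphi\in L^2(\Omega)}\norm{f[\vphi]}_q<\infty\qquad\text{for }q=\min\{p/2,2\}.
\end{equation}
If $|W_s(s,\ee)|\le C(1+|\ee|)$, then \eqref{fq} holds with $q=2$ by Lemma \ref{lem-el}.

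The second is the $L^q$ theory of the Neumann problem, see \cite[Chapter 2]{Grisvard}. Let $\partial\Omega$ be of class $C^2$ and $1<q<\infty$. If $\vphi\in H^1(\Omega)$ and $h\in L^q(\Omega)$ satisfy \eqref{density} with $\bm a=\nabla\vphi$, then
\begin{equation}
\label{CZ}
\vphi\in W^{2,q}(\Omega),\qquad-\Delta\vphi=h,\qquad\partial_{\n}\vphi=0,\qquad\norm{\vphi}_{W^{2,q}(\Omega)}\le C\big(\norm{h}_q+|\overline\vphi|\big).
\end{equation}
To see that $\vphi$ coincides with the $W^{2,q}$ solution having the same mean, one tests with solutions of the Neumann problem with bounded data.

\section{Positive temperature: approximation and uniform estimates}
\label{sec-approx}

In this section $\theta>0$ is fixed and $\vphi_0$ is as in Theorem \ref{thm-pos}. For $\lambda\in(0,1)$, we define on $\R$
$$
b_\lambda=b+\lambda,\qquad F_\lambda''=\frac1{b+\lambda^2},\qquad F_\lambda(0)=F_\lambda'(0)=0 .
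$$
We regularize the potential on a finer scale than the mobility so that no energy remains in $\{|\vphi|>1\}$ as $\lambda\to0$. The function $F_\lambda$ is convex and nonnegative, and $F_\lambda'$ is Lipschitz. Moreover,
\begin{equation}
\label{Flam}
b_\lambda F_\lambda''\ge1,\qquad F_\lambda(s)\ge F_\lambda(T_1(s))+\frac{(|s|-1)_+^2}{2\lambda^2},\qquad F_\lambda\nearrow F\ \text{uniformly on }[-1,1]\text{ as }\lambda\searrow0,
\end{equation}
where the uniform convergence follows from Dini's theorem. The regularized energy
$$
\mathcal E_\lambda(\vphi)=\int_\Omega A(\nabla\vphi)+\theta F_\lambda(\vphi)\,\d x+\mathcal V(\vphi)
$$
is continuous and sequentially weakly lower semicontinuous on $H^1(\Omega)$. It satisfies $\mathcal E_\lambda(\vphi)\ge\frac{a_0}2\norm{\nabla\vphi}_2^2-C$.

\subsection{The regularized problem}

\begin{lemma}
\label{lem-reg}
For every $\lambda\in(0,1)$ there exist
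$$
\vphi\in L^\infty(0,\infty;H^1(\Omega))\cap C([0,\infty);L^2(\Omega)),\qquad\mu\in L^2_{\rm uloc}([0,\infty);H^1(\Omega)),
$$
with $\vphi(0)=\vphi_0$ and the following properties. For almost every $t>0$, the function $w=\mu-\theta F_\lambda'(\vphi)\in H^1(\Omega)$ satisfies \eqref{ell}, and
\begin{equation}
\label{reg1}
\langle\pt\vphi,v\rangle+\int_\Omega b_\lambda(\vphi)\M[\vphi]\nabla\mu\cdot\nabla v\,\d x=0,\qquad\forall\,v\in H^1(\Omega).
\end{equation}
For $s=0$ and for almost every $s>0$,
\begin{equation}
\label{regEI}
\mathcal E_\lambda(\vphi(t))+\int_s^t\!\!\int_\Omega b_\lambda(\vphi)\M[\vphi]\nabla\mu\cdot\nabla\mu\,\d x\,\d\tau\le\mathcal E_\lambda(\vphi(s)),\qquad\forall\,t\ge s .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: Galerkin scheme.} Let $\mathcal P_m$ be the space of polynomials of degree at most $m$, and let $\Pi_m$ be the $L^2(\Omega)$-orthogonal projection onto it. Choose $\vphi_0^m\in\mathcal P_m$ converging to $\vphi_0$ in $H^1(\Omega)$. We look for $\vphi_m(t),\mu_m(t)\in\mathcal P_m$, with $\vphi_m(0)=\vphi_0^m$, such that
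\begin{gather}
\label{G1}
\int_\Omega\pt\vphi_m\,v+b_\lambda(\vphi_m)\M[\vphi_m]\nabla\mu_m\cdot\nabla v\,\d x=0,\\
\label{G2}
\int_\Omega\mu_m\zeta\,\d x=\int_\Omega A'(\nabla\vphi_m)\cdot\nabla\zeta+\big(\theta F_\lambda'(\vphi_m)+f[\vphi_m]\big)\zeta\,\d x
\end{gather}
for all $v,\zeta\in\mathcal P_m$. By Lemma \ref{lem-el}, $\mathcal E_\lambda$ is of class $C^1$ on $\mathcal P_m$, and \eqref{G2} says that $\mu_m$ is its $L^2$ gradient. Thus \eqref{G1} is an ordinary differential equation with continuous right-hand side, and Peano's theorem gives a local solution.

The choice $v=1$ shows that $\overline{\vphi_m}$ is constant. The choice $v=\mu_m$ gives \eqref{regEI} for $(\vphi_m,\mu_m)$, with equality. Hence the solution extends to all times, $\vphi_m$ is bounded in $L^\infty(0,\infty;H^1(\Omega))$, and $\nabla\mu_m$ is bounded in $L^2(\Omega\times(0,\infty))$. Taking $\zeta=1$, we also find $|\overline{\mu_m}|\le C_\lambda$.

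\smallskip\noindent
\textbf{Step 2: the limit $m\to\infty$.} For fixed $j$, the functions $\Pi_j\vphi_m$ with $m\ge j$ are equicontinuous in time, by \eqref{G1}. By Rellich's theorem, $\norm{\vphi_m(t)-\Pi_j\vphi_m(t)}_2\to0$ as $j\to\infty$, uniformly in $m$ and $t$. Therefore, along a subsequence and for all $T>0$,
$$
\vphi_m\to\vphi\ \text{in }C([0,T];L^2(\Omega)),\qquad\mu_m\rightharpoonup\mu\ \text{in }L^2(0,T;H^1(\Omega)),\qquad A'(\nabla\vphi_m)\rightharpoonup\bm a\ \text{in }L^2(Q_T).
$$
Lemma \ref{lem-el} gives $f[\vphi_m]\to f[\vphi]$ in $L^1(Q_T)$. Passing to the limit in \eqref{G2}, we obtain \eqref{density} with $h=w-f[\vphi]$, for almost every $t$. We take $\zeta=T_k(\vphi)$ and let $k\to\infty$. Since $w\in L^2(Q_T)$ and $f[\vphi]=0$ on $\{|\vphi|\ge2\}$, this gives
$$
\int_{Q_T}\bm a\cdot\nabla\vphi=\int_{Q_T}w\vphi-f[\vphi]T_2(\vphi)=\lim_{m\to\infty}\int_{Q_T}A'(\nabla\vphi_m)\cdot\nabla\vphi_m .
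$$
The second equality follows from \eqref{G2} with $\zeta=\vphi_m$. By [H4], we conclude that $\vphi_m\to\vphi$ in $L^2(0,T;H^1(\Omega))$. In particular $\bm a=A'(\nabla\vphi)$, which proves \eqref{ell}.

Furthermore, $b_\lambda(\vphi_m)\M[\vphi_m]\to b_\lambda(\vphi)\M[\vphi]$ boundedly in measure, and \eqref{reg1} follows. Along a further subsequence, $\vphi_m(s)\to\vphi(s)$ in $H^1(\Omega)$ for $s=0$ and for almost every $s>0$. Lower semicontinuity then yields \eqref{regEI}.
\end{proof}

\subsection{Estimates independent of the regularization}
Let $(\vphi_\lambda,\mu_\lambda,w_\lambda)$ be given by Lemma \ref{lem-reg}, and set
$$
f_\lambda=f[\vphi_\lambda],\qquad\bg_\lambda=\sqrt{b_\lambda(\vphi_\lambda)}\,\nabla\mu_\lambda,\qquad D_\lambda(t)=\norm{\bg_\lambda(t)}_2^2,\qquad z_\lambda=\vphi_\lambda-T_1(\vphi_\lambda).
$$
In this subsection $C$ may depend on $\theta$ and on the data, but not on $\lambda$ or $t$.

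\medskip\noindent
\textbf{Step 1: energy estimate.} We have $\overline{\vphi_\lambda}(t)=\overline{\vphi_0}$ and $\mathcal E_\lambda(\vphi_0)\le E_\theta(\vphi_0,\uu[\vphi_0])$. Hence \eqref{Flam} and \eqref{regEI} imply
\begin{equation}
\label{est-energy}
\sup_{t\ge0}\norm{\vphi_\lambda(t)}_{H^1(\Omega)}+\int_0^\infty D_\lambda\,\d t\le C,\qquad\sup_{t\ge0}\norm{z_\lambda(t)}_2\le C\lambda .
\end{equation}
By Lemma \ref{lem-el}, the family $\{f_\lambda(t):\lambda\in(0,1),\ t\ge0\}$ is uniformly integrable in $\Omega$.

\medskip\noindent
\textbf{Step 2: the truncated dissipation estimate.} This is the main step. By [H4] and \eqref{Flam}, almost everywhere,
\begin{align*}
A'(\nabla\vphi_\lambda)\cdot\nabla w_\lambda
&=A'(\nabla\vphi_\lambda)\cdot\nabla\mu_\lambda-\theta F_\lambda''(\vphi_\lambda)\,A'(\nabla\vphi_\lambda)\cdot\nabla\vphi_\lambda\\
&\le a_1|\nabla\vphi_\lambda||\nabla\mu_\lambda|-\frac{\theta a_0}{b_\lambda(\vphi_\lambda)}|\nabla\vphi_\lambda|^2
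\le\frac{a_1^2}{4a_0\theta}\,|\bg_\lambda|^2 .
\end{align*}
This is the anisotropic form of \eqref{expansion}. Let $\beta\in\B$ be nondecreasing. Since $\beta(w_\lambda)\in H^1(\Omega)\cap L^\infty(\Omega)$, it is admissible in \eqref{ell}. We obtain, for almost every $t$,
\begin{equation}
\label{key}
\int_\Omega\beta(w_\lambda)(w_\lambda-f_\lambda)\,\d x=\int_\Omega\beta'(w_\lambda)\,A'(\nabla\vphi_\lambda)\cdot\nabla w_\lambda\,\d x\le\frac{a_1^2}{4a_0\theta}\norm{\beta'}_{L^\infty(\R)}D_\lambda .
\end{equation}
Thus Lemma \ref{lem-trunc} applies with $K=CD_\lambda(t)$. By the uniform integrability of $f_\lambda$, there is a function $\omega$, independent of $\lambda$ and $t$, such that $\omega(k)\to0$ as $k\to\infty$ and
\begin{equation}
\label{est-tail}
\int_{\{|w_\lambda(t)|>k\}}|w_\lambda(t)|\,\d x\le\omega(k)\big(1+D_\lambda(t)\big),\qquad\forall\,k\ge1,\ \text{for a.e. }t>0 .
\end{equation}
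If we also use \eqref{fq}, the same lemma gives
\begin{equation}
\label{est-q}
\norm{w_\lambda(t)}_q^q\le C\big(1+D_\lambda(t)\big)\quad\text{for a.e. }t>0 .
\end{equation}

\medskip\noindent
\textbf{Step 3: the region $|\vphi_\lambda|>1$.} We claim that, for all $T>0$,
\begin{equation}
\label{est-z}
z_\lambda\to0\ \text{in }L^2(0,T;H^1(\Omega)),\qquad F_\lambda(\vphi_\lambda)-F_\lambda(T_1(\vphi_\lambda))\to0\ \text{in }L^1(Q_T),\qquad\text{as }\lambda\to0 .
\end{equation}
Since $w_\lambda(t)\in L^2(\Omega)$, truncation extends \eqref{ell} to every $\zeta\in H^1(\Omega)$ that is bounded on $\{|\vphi_\lambda|\le2\}$.

We first take $\zeta=\pm1-\vphi_\lambda$. By convexity, $F_\lambda'(s)(\pm1-s)\le F_\lambda(\pm1)\le\ln2$, and so
$$
\int_\Omega\mu_\lambda(\pm1-\vphi_\lambda)\,\d x\le\theta|\Omega|\ln2+3\norm{f_\lambda}_1\le C .
$$
We choose the sign to be that of $\overline{\mu_\lambda}$. Poincar\'e's inequality then gives $(1-|\overline{\vphi_0}|)\,|\overline{\mu_\lambda}|\le C(1+\norm{\nabla\mu_\lambda}_2)$. As $b_\lambda\ge\lambda$, it follows that
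$$
\norm{\mu_\lambda}_2\le C\big(1+\lambda^{-1/2}D_\lambda^{1/2}\big).
$$
Next we take $\zeta=z_\lambda$. Since $|z_\lambda|\le1$ where $f_\lambda\ne0$, we deduce from \eqref{est-energy} that
$$
a_0\norm{\nabla z_\lambda}_2^2+\theta\int_\Omega F_\lambda'(\vphi_\lambda)z_\lambda\,\d x\le C\lambda^{1/2}\big(1+D_\lambda^{1/2}\big)+\int_\Omega|f_\lambda|\min\{|z_\lambda|,1\}\,\d x .
$$
By Step 1, the right-hand side tends to zero in $L^1(0,T)$. Convexity gives $0\le F_\lambda(\vphi_\lambda)-F_\lambda(T_1(\vphi_\lambda))\le F_\lambda'(\vphi_\lambda)z_\lambda$, and \eqref{est-z} follows.

\section{Positive temperature: passage to the limit}

\subsection{A compactness result}
The next proposition will be applied both as $\lambda\to0$ and as $\theta\to0$.

\begin{proposition}
\label{prop-comp}
Let $\theta_n\to\theta$ and $\nu_n\to0$ be sequences of nonnegative numbers. Let $\rho_n,\sigma_n\in C(\R)$ converge uniformly to $\sqrt b$. Let $\vphi_n,w_n,\bg_n$ be measurable on $\Omega\times(0,\infty)$, set $D_n(t)=\norm{\bg_n(t)}_2^2$, and assume the following.
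\begin{itemize}
\item[(i)] $\vphi_n\in C([0,\infty);L^2(\Omega))$, $\vphi_n(0)=\vphi_0$ and $\sup_{t\ge0}\norm{\vphi_n(t)}_{H^1(\Omega)}+\int_0^\infty D_n\,\d t\le C$. Moreover, $z_n=\vphi_n-T_1(\vphi_n)\to0$ in $L^2(0,T;H^1(\Omega))$ for all $T>0$.
\item[(ii)] For almost every $t$, the pair $(\vphi_n,w_n)$ satisfies \eqref{ell} and, for all $v\in H^1(\Omega)$ and $\beta\in\B$,
\begin{gather}
\label{c1}
\langle\pt\vphi_n,v\rangle+\int_\Omega\rho_n(\vphi_n)\M[\vphi_n]\bg_n\cdot\nabla v\,\d x=0,\\
\label{c2}
\nabla\big((b(\vphi_n)+\nu_n)\beta(w_n)\big)=\beta(w_n)\nabla b(\vphi_n)+\beta'(w_n)\big(\sigma_n(\vphi_n)\bg_n-\theta_n\nabla\vphi_n\big),
\end{gather}
the latter in the sense of distributions in $\Omega$.
\item[(iii)] $w_n$ and $D_n$ satisfy \eqref{est-tail}, with $\omega$ independent of $n$.
\end{itemize}
Then there is a weak solution $(\vphi,\uu,w,\bg)$ at temperature $\theta$, with initial datum $\vphi_0$, such that along a subsequence and for all $T>0$
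\begin{gather*}
\vphi_n\to\vphi\ \text{in }C([0,T];L^2(\Omega))\cap L^2(0,T;H^1(\Omega)),\qquad\uu[\vphi_n]\to\uu\ \text{in }C([0,T];X),\\
w_n\rightharpoonup w\ \text{in }L^1(Q_T),\qquad\rho_n(\vphi_n)\bg_n\rightharpoonup\sqrt{b(\vphi)}\,\bg\ \text{in }L^2(Q_T).
\end{gather*}
In addition, for all $0\le s\le t$,
\begin{equation}
\label{lsc}
\int_s^t\!\!\int_\Omega\M[\vphi]\bg\cdot\bg\,\d x\,\d\tau\le\liminf_{n\to\infty}\int_s^t\!\!\int_\Omega\M[\vphi_n]\bg_n\cdot\bg_n\,\d x\,\d\tau .
\end{equation}
\end{proposition}

\begin{proof}
By a diagonal argument, all subsequences can be chosen independently of $T$.

\smallskip\noindent
\textbf{Step 1: weak limits.} By \eqref{c1}, $\pt\vphi_n$ is bounded in $L^2(0,\infty;(H^1(\Omega))')$. The Aubin--Lions--Simon lemma \cite{Simon} gives a subsequence with $\vphi_n\to\vphi$ in $C([0,T];L^2(\Omega))$. The limit has the regularity required in Definition \ref{def-weak}, and $|\vphi|\le1$ because $z_n\to0$.

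The maps of Lemma \ref{lem-el} are uniformly continuous on compact subsets of $L^2(\Omega)$. Hence
$$
\uu[\vphi_n]\to\uu:=\uu[\vphi]\ \text{in }C([0,T];X),\qquad f[\vphi_n]\to f[\vphi]\ \text{in }C([0,T];L^1(\Omega)),
$$
and \eqref{w3} holds. Integrating (iii) in time, we see that $(w_n)$ is uniformly integrable in $Q_T$. By the Dunford--Pettis theorem we may assume that $w_n\rightharpoonup w$ in $L^1(Q_T)$. We may also assume that $\bg_n\rightharpoonup\widetilde\bg$ in $L^2(\Omega\times(0,\infty))$. We define $\bg=\widetilde\bg$ on $\{|\vphi|<1\}$ and $\bg=\bm0$ elsewhere.

\smallskip\noindent
\textbf{Step 2: strong convergence of the gradients.} The functions $\zeta_n=T_1(\vphi_n)-\vphi$ tend to zero boundedly in measure on $Q_T$. Using them in \eqref{ell}, we find
$$
\int_{Q_T}A'(\nabla\vphi_n)\cdot\nabla(\vphi_n-\vphi)=\int_{Q_T}A'(\nabla\vphi_n)\cdot\nabla z_n+\int_{Q_T}(w_n-f[\vphi_n])\zeta_n\longrightarrow0,
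$$
by (i) and uniform integrability. By [H4], $\vphi_n\to\vphi$ in $L^2(0,T;H^1(\Omega))$.

We can now pass to the limit in \eqref{ell}. With the help of \eqref{density}, this gives \eqref{w2} for almost every $t$. Moreover, $\M[\vphi_n]\to\M[\vphi]$ and $\rho_n(\vphi_n)\to\sqrt{b(\vphi)}$ boundedly in measure. Since $\sqrt{b(\vphi)}\,\widetilde\bg=\sqrt{b(\vphi)}\,\bg$, we obtain the stated convergence of $\rho_n(\vphi_n)\bg_n$, and \eqref{c1} yields \eqref{w1}. Finally, $\M[\vphi_n]^{1/2}\bg_n\rightharpoonup\M[\vphi]^{1/2}\widetilde\bg$ in $L^2(Q_T)$, which implies \eqref{lsc}.

\smallskip\noindent
\textbf{Step 3: strong convergence of $w_n$ outside the pure phases.} Set
$$
\Omega_t=\{x\in\Omega:|\vphi(x,t)|<1\},\qquad y_n(t)=\int_{\Omega_t}|w_n(t)-w(t)|\,\d x .
$$
We claim that $y_n\to0$ in $L^1(0,T)$. We have no bound on the time derivative of $w_n$, so we argue at fixed times, in the spirit of \cite{RS}.

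After extracting a subsequence, $\vphi_n(t)\to\vphi(t)$ in $H^1(\Omega)$ for almost every $t$. Fix such a time at which \eqref{w2} holds and (ii), (iii) hold for all $n$. By \eqref{ell}, $w_n(t)\to w(t)$ in the sense of distributions.

Consider any subsequence along which $D_n(t)$ is bounded. Along it, $w_n(t)$ is uniformly integrable by (iii), and hence $w_n(t)\rightharpoonup w(t)$ in $L^1(\Omega)$. By \eqref{c2}, the functions
$$
h_n=\big(b(\vphi_n(t))+\nu_n\big)\arctan w_n(t)
$$
are bounded in $H^1(\Omega)$. Along a further subsequence, $h_n$ and $\vphi_n(t)$ converge a.e.\ in $\Omega$. Since $b(\vphi(t))>0$ in $\Omega_t$, it follows that $w_n(t)$ converges a.e.\ in $\Omega_t$ to a limit with values in $[-\infty,\infty]$. This limit is finite a.e.\ by Fatou's lemma. By Vitali's theorem the convergence holds in $L^1(\Omega_t)$, and the limit must then be $w(t)$.

We have shown that every subsequence with $D_n(t)$ bounded has a further subsequence with $y_n(t)\to0$. Therefore, for every $L>0$, the whole sequence satisfies
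$$
y_n(t)\,\mathbf 1_{\{D_n\le L\}}(t)\to0\quad\text{for a.e. }t>0 .
$$
By (i), the set $\{D_n>L\}$ has measure at most $C/L$. Hence $y_n\to0$ in measure on $(0,T)$. The sequence $(y_n)$ is uniformly integrable on $(0,T)$, because $(w_n)$ is uniformly integrable in $Q_T$. The claim follows.

\smallskip\noindent
\textbf{Step 4: identification of the flux.} Fix $\beta\in\B$. On $Q_T\cap\{|\vphi|<1\}$, the functions $\beta(w_n)$, $\beta'(w_n)$ and $b'(\vphi_n)$ converge boundedly in measure to $\beta(w)$, $\beta'(w)$ and $b'(\vphi)$, by Steps 1 and 3. On $Q_T\cap\{|\vphi|=1\}$ they remain bounded, while $b(\vphi_n)$ and $\sigma_n(\vphi_n)$ tend to zero in measure and $\nabla\vphi_n\to\nabla\vphi=\bm0$ in $L^2$. Consequently, in $L^2(Q_T)$,
\begin{alignat*}{2}
(b(\vphi_n)+\nu_n)\beta(w_n)&\to b(\vphi)\beta(w),\qquad&\beta(w_n)\nabla b(\vphi_n)&\to\beta(w)\nabla b(\vphi),\\
\theta_n\beta'(w_n)\nabla\vphi_n&\to\theta\beta'(w)\nabla\vphi,\qquad&\beta'(w_n)\sigma_n(\vphi_n)\bg_n&\rightharpoonup\beta'(w)\sqrt{b(\vphi)}\,\bg .
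\end{alignat*}
Passing to the limit in \eqref{c2}, we obtain $b(\vphi)\beta(w)\in L^2(0,T;H^1(\Omega))$, and \eqref{w4} holds for almost every $t$.

It remains to choose the exceptional set of times independently of $\beta$. We do so first for a countable subset of $C^1_c(\R)$ that is dense in the $C^1$ norm. Every $\beta\in\B$ is a pointwise limit of a sequence from this subset, together with its derivative and with uniform bounds. Thus \eqref{w4} extends to all of $\B$ by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm-pos}}
Let $\lambda\to0$ along a sequence, and consider $(\vphi_\lambda,w_\lambda,\bg_\lambda)$ from Section \ref{sec-approx}. By the definition of $F_\lambda$,
$$
(b(\vphi_\lambda)+\lambda^2)\nabla w_\lambda=(b(\vphi_\lambda)+\lambda^2)\nabla\mu_\lambda-\theta\nabla\vphi_\lambda .
$$
Hence \eqref{c1} and \eqref{c2} hold with
$$
\theta_n=\theta,\qquad\nu_n=\lambda^2,\qquad\rho_n=\sqrt{b+\lambda},\qquad\sigma_n=\frac{b+\lambda^2}{\sqrt{b+\lambda}} .
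$$
Both $\rho_n$ and $\sigma_n$ differ from $\sqrt b$ by at most $2\sqrt\lambda$. Assumptions (i) and (iii) of Proposition \ref{prop-comp} follow from \eqref{est-energy}, \eqref{est-z} and \eqref{est-tail}. The proposition provides a weak solution $(\vphi,\uu,w,\bg)$, which proves (A).

By \eqref{Flam}, Lemma \ref{lem-el} and the convexity of $A$,
$$
E_\theta(\vphi(t),\uu(t))\le\liminf_{\lambda\to0}\mathcal E_\lambda(\vphi_\lambda(t)),\qquad\forall\,t\ge0 .
$$
We also know that $\vphi_\lambda\to\vphi$ in $L^2(0,T;H^1(\Omega))$. Together with \eqref{Flam} and \eqref{est-z}, this gives a subsequence with $\mathcal E_\lambda(\vphi_\lambda(s))\to E_\theta(\vphi(s),\uu(s))$ for almost every $s>0$. The same holds at $s=0$, because $|\vphi_0|\le1$. Part (B) now follows from \eqref{regEI} and \eqref{lsc}.

Finally, we integrate \eqref{est-q} over $(t,t+1)$ and use weak lower semicontinuity. This gives $w\in L^q_{\rm uloc}([0,\infty);L^q(\Omega))$. Since $\div A'(\nabla\vphi)=f[\vphi]-w$, part (C) follows from \eqref{fq}. \qed

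\section{Convergence to the deep quench model}

From now on, $\partial\Omega$ is of class $C^2$, $A(\xi)=\frac12|\xi|^2$, and $q\in(1,2]$ is an exponent for which \eqref{fq} holds.

\subsection{An estimate independent of the temperature}
We return to the cross term, this time for the degenerate problem itself. The integrability given by Theorem \ref{thm-pos} (C) is used only qualitatively.

\begin{lemma}
\label{lem-unif}
There is $C>0$, depending only on $\Omega$, $W$, $\Psi_0$ and $q$, with the following property. Let $(\vphi,\uu,w,\bg)$ be a weak solution at any temperature $\theta\ge0$, with $w(t)\in L^q(\Omega)$ for almost every $t$. Then
$$
\norm{\vphi(t)}_{W^{2,q}(\Omega)}^{2q-1}+\norm{w(t)}_q^{2q-1}\le C\big(1+\norm{\bg(t)}_2^2\big)\quad\text{for a.e. }t>0 .
$$
\end{lemma}

\begin{proof}
Fix a time at which $w\in L^q(\Omega)$, $\bg\in L^2(\Omega;\R^d)$ and \eqref{w2}--\eqref{w4} hold. Write $b=b(\vphi)$, $f=f[\vphi]$ and $Y=1+\norm{w}_q$. By \eqref{fq}, \eqref{CZ} and Lemma \ref{lem-LV},
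\begin{equation}
\label{IY}
\norm{\vphi}_{W^{2,q}(\Omega)}+\mathcal I(\vphi)\le CY<\infty .
\end{equation}
Since $\vphi\in W^{2,q}(\Omega)$, we also have $\nabla\vphi=\bm0$ and $w-f=-\Delta\vphi=0$ a.e.\ in $\{|\vphi|=1\}$.

Let $\beta\in\B$ be nondecreasing and let $\delta>0$. The function $\beta(w)$ need not belong to $H^1(\Omega)$, but $\zeta=b\beta(w)/(b+\delta)$ does. By \eqref{w4},
$$
\nabla\zeta=\frac{\delta\,\beta(w)}{(b+\delta)^2}\nabla b+\frac{\beta'(w)}{b+\delta}\big(\sqrt b\,\bg-\theta\nabla\vphi\big).
$$
We use $\zeta$ in \eqref{ell} and discard the term containing $\theta$, which is nonpositive. Since $|\nabla b|\le2|\nabla\vphi|$, we obtain
$$
\int_\Omega\frac{b}{b+\delta}\,\beta(w)(w-f)\,\d x\le2\norm{\beta}_{L^\infty(\R)}\int_{\{|\vphi|<1\}}\frac{\delta b}{(b+\delta)^2}\,\frac{|\nabla\vphi|^2}{b}\,\d x+\norm{\beta'}_{L^\infty(\R)}\norm{\bg}_2\,\mathcal I(\vphi)^{1/2}.
$$
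Let $\delta\to0$. The first term on the right vanishes by dominated convergence, because $\mathcal I(\vphi)$ is finite. The left-hand side tends to $\int_\Omega\beta(w)(w-f)\,\d x$, because $w=f$ a.e.\ in $\{b=0\}$.

Thus \eqref{hyp-trunc} holds with $K=\norm{\bg}_2\,\mathcal I(\vphi)^{1/2}$. From \eqref{Lq}, \eqref{fq} and \eqref{IY} we infer
$$
Y^q\le C+C\norm{\bg}_2Y^{1/2}.
$$
As $1\le Y<\infty$, this gives $Y^{2q-1}\le C(1+\norm{\bg}_2^2)$. The conclusion follows from \eqref{IY}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-zero}}
Part (A) follows from Theorem \ref{thm-pos} (C) and Lemma \ref{lem-unif}.

To prove (B), let $\theta_n\to0$ and write $(\vphi_n,\uu_n,w_n,\bg_n)$ for the corresponding solutions. For every $\psi\in H^1(\Omega)$ with $|\psi|\le1$ and every $\bm v\in X$,
\begin{equation}
\label{Etheta}
0\le E_\theta(\psi,\bm v)-E_0(\psi,\bm v)\le\theta|\Omega|\ln2 .
\end{equation}
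Hence \eqref{EI} with $s=0$ gives assumption (i) of Proposition \ref{prop-comp}, with $z_n=0$. Assumption (ii) holds by Definition \ref{def-weak}, with $\nu_n=0$ and $\rho_n=\sigma_n=\sqrt b$. Since $2q-1\ge q$, Lemma \ref{lem-unif} gives
\begin{equation}
\label{wq-unif}
\norm{w_n(t)}_q^q\le C\big(1+\norm{\bg_n(t)}_2^2\big)\quad\text{for a.e. }t>0,
\end{equation}
with $C$ independent of $n$. This yields (iii), with $\omega(k)=Ck^{1-q}$.

Proposition \ref{prop-comp} now provides a subsequence converging to a weak solution $(\vphi,\uu,w,\bg)$ at temperature zero. By \eqref{wq-unif}, the convergence $w_n\rightharpoonup w$ holds in $L^q(Q_T)$, so all the convergences in (B) are established. In particular, $w(t)\in L^q(\Omega)$ for almost every $t$, and Lemma \ref{lem-unif} shows that the limit satisfies \eqref{W2q}.

Finally, $\vphi_n(t)\rightharpoonup\vphi(t)$ in $H^1(\Omega)$ for every $t\ge0$. Along a further subsequence, the convergence is strong for $t=0$ and for almost every $t>0$. Using \eqref{Etheta}, Lemma \ref{lem-el} and \eqref{lsc}, we pass to the limit in \eqref{EI} and obtain the energy inequality for $\theta=0$. \qed

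\end{document}
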